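# Ground States of Lennard-Jones Monolayers on a Square Substrate

Claude

*Autonomous unpublished manuscript*

## Abstract

Square overlayers observed on Cu(001) led Biham, Chen and Vidali to compute a zero temperature phase diagram for a Lennard-Jones monolayer constrained to be a perfect square lattice. We solve that model exactly, using a classification by Gaussian integers that identifies every stable phase. We then remove the constraint and let each atom move independently in the plane, with the untruncated 12-6 interaction. For a sufficiently strong substrate we prove that the layer crystallizes, and we find its ground state for all adatom sizes $1\le\sigma_{ad}\le2$. The phases are $1\times1$, $C(2\times2)$, $2\times2$ and the non-square $C(4\times2)$. Their boundaries are obtained exactly, and no other phase intervenes.

## 1. Introduction

The structure of an adsorbed monolayer is set by a competition between the spacing that its atoms prefer and the period of the substrate. We call a layer commensurate if it shares a periodic cell with the substrate. We say that it is in registry if every atom occupies a minimum of the substrate potential.

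Zero temperature phase diagrams are usually found by comparing trial structures. Biham, Chen and Vidali [1] compared rigid square layers generated by a Farey tree and obtained a family of commensurate tongues. Tkatchenko [2] later expressed the energies of rigid commensurate layers through sequences of Fourier amplitudes of the substrate. Registered phases and domain walls on square substrates have also been studied by simulation [3]. Such methods cannot exclude a structure that was not tried.

Rigorous results are available mainly without a substrate. The Lennard-Jones energy has been minimized among Bravais lattices [4,5], and crystallization of free atoms has been proved for specially shaped wells [6,7]. The proofs announced in 2026 for triangular order concern purely repulsive interactions [8]. For lattice systems, ground states have been found by splitting the energy into local terms [9,10], and by reflection positivity for some power law interactions [11]. We know of no earlier crystallization theorem for free atoms with the 12-6 potential in the plane, with or without a substrate (see [12] for a review).

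In this work we first solve the model of [1] at every substrate strength. Our main result then gives the ground state among all configurations when the substrate is strong. It rests on an exact decomposition of the Lennard-Jones potential into $2\times2$ blocks.

## 2. Experimental Background

The experiments discussed in [1] found the registered $C(2\times2)$ phase on Cu(001), together with two high order square phases: $C(4\times4)$ for Hg and $(5\times5)R\tan^{-1}(3/4)$ for Pb. A $C(2\times2)$ layer is also observed for methane on MgO(001) [13].

These observations raise two questions for a pair potential model. One is which square phases are favored over the other square phases. The other is whether any of them survives when the atoms may choose an arbitrary arrangement.

## 3. Classification of Square Phases

Identify the plane with $\mathbb C$ and the substrate translations with the Gaussian integers $\mathbb Z[i]$, as is done for coincidence lattices [14]. A square layer is a set $\tau+w\mathbb Z[i]$, with lattice constant $a=|w|$. The phase labeled $(p_x/q,p_y/q)$ in [1] has $w=(p_x+ip_y)/q$.

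If $w\notin\mathbb Q(i)$, every nonzero substrate harmonic averages to zero over the layer, and the layer is incommensurate. Otherwise write $w=\xi/\beta$ with $\xi,\beta$ coprime in $\mathbb Z[i]$. Modulo $\mathbb Z[i]$, the atoms are then spread equally over the $n=|\beta|^2$ points of $\tau+\beta^{-1}\mathbb Z[i]$. We call $n$ the *order* of the phase.

We call the phase *reduced* if the integers $|\xi|^2$ and $|\beta|^2$ are coprime. For any commensurate phase, write $a^2=m/n_0$ in lowest terms. Primes congruent to 3 mod 4 occur to even powers in $m$ and $n_0$, so both are sums of two squares by Fermat's theorem. A reduced phase with the same $a$ therefore exists. It has order $n_0$, and all non-reduced phases with that $a$ have larger order.

The Hg phase has $w=2(1+i)/(2-i)$ and order 5. The Pb phase has $w=(3+4i)/4$ and order 16. Both are reduced. The phase $(1/5,7/5)$ has order 5 and $a^2=2$, so it is not reduced.

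## 4. The Model

We measure lengths in units of the substrate lattice constant. The substrate atoms lie at $\mathbb Z^2+(\frac12,\frac12)$, so the hollow sites form $\mathbb Z^2$. The adatoms have positions $x_1,\dots,x_N\in\mathbb R^2$, at a common height $z$, and their energy is
$$E=\sum_{i<j}V_{LJ}(x_i-x_j)+\sum_iV_S(x_i).\tag{1}$$

We take the parameters of [1]. Let $Z_s=\sum_{r\in\mathbb Z^2\setminus0}|r|^{-s}$, so that $Z_6=4.6589\ldots$ and $Z_{12}=4.0640\ldots$, and put
$$a_{sb}=(2Z_{12}/Z_6)^{1/6},\qquad t=(\sigma_{ad}/a_{sb})^6,\qquad z=\frac{\sigma_{ad}+1}{2a_{sb}},\qquad\varepsilon=\sqrt{\varepsilon_{ad}}.$$
The potentials are
$$V_{LJ}(r)=-4\varepsilon_{ad}\,t\,f(r),\qquad f(r)=|r|^{-6}-t|r|^{-12},\tag{2}$$
$$V_S(r)=4\varepsilon\sum_l\Big[\big(1+|r-l|^2/z^2\big)^{-6}-\big(1+|r-l|^2/z^2\big)^{-3}\Big],\tag{3}$$
where $l$ runs over the substrate atoms. Let $A_0$ be the mean of $V_S$.

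Throughout, $1\le\sigma_{ad}\le2$, which gives $0.57<t<37$ and $0.91<z<1.37$. The substrate is relatively strong when $\varepsilon_{ad}$ is small. The letter $C$ denotes constants independent of $N$, $\sigma_{ad}$ and $\varepsilon_{ad}$.

We first give the phase diagram for square layers.

**Theorem 1.** *Let $e_0=\varepsilon_{ad}Z_6^2/(2Z_{12})$.*

*(a) At the best translation $\tau$, the energy per atom of a square layer is*
$$A_0-e_0+e_0\big[1-(\sigma_{ad}/a)^6\big]^2-G.\tag{4}$$
*For incommensurate layers $G=0$. For commensurate layers $G=G(n)$ depends on $w$ only through the order, and $G(1)>G(2)>\dots>0$.*

*(b) A commensurate phase with $1\le a\le2$ minimizes (4) somewhere in the phase diagram if and only if it is reduced.*

*(c) For each $\varepsilon_{ad}$, the values of $\sigma_{ad}$ at which an incommensurate layer minimizes (4) form a closed nowhere dense set. As $\varepsilon_{ad}\to\infty$, its complement in $[1,2]$ has measure of exact order $\varepsilon_{ad}^{-1/4}$.*

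The energy gain is thus ranked by $n$, and not by Farey generation. The Hg phase belongs to the fourth generation of [1], yet it gains more than the third generation phases $(1/3,3/3)$ and $(2/4,5/4)$, whose orders are 9 and 16.

We now drop all constraints on the positions. For a lattice $L$ let $S(L)=\sum_{r\in L\setminus0}f(r)$. Consider the four lattices below, and write $S_m=S(L_m)$ and $S_*=\max_mS_m$.

| Lattice | Phase | Generators | Attains $S_*$ for |
|---|---|---|---|
| $L_1$ | $1\times1$ | $(1,0),(0,1)$ | $1\le\sigma_{ad}\le\sigma_1$ |
| $L_2$ | $C(2\times2)$ | $(1,1),(1,-1)$ | $\sigma_1\le\sigma_{ad}\le\sigma_2$ |
| $L_3$ | $2\times2$ | $(2,0),(0,2)$ | $\sigma_2\le\sigma_{ad}\le\sigma_3$ |
| $L_4$ | $C(4\times2)$ | $(2,0),(1,2)$, or rotated by $90^\circ$ | $\sigma_3\le\sigma_{ad}\le2$ |

The boundaries are
$$\sigma_1=(4/3)^{1/3}\approx1.101,\qquad\sigma_2=\sqrt2\,\sigma_1\approx1.557,\qquad\sigma_3\approx1.847,$$
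where $\sigma_3$ is defined by the equation $S_3=S_4$, which is linear in $t$.

**Theorem 2.** *There is an $\varepsilon_0>0$ such that the following holds for all $\varepsilon_{ad}\le\varepsilon_0$, all $1\le\sigma_{ad}\le2$ and all $N$. The energy (1) attains a minimum $E_N$ over all configurations, and*
$$0\le E_N-N\big[V_S(0)-2\varepsilon_{ad}\,t\,S_*\big]\le C\varepsilon_{ad}\sqrt N.\tag{5}$$
*In every minimizer the hollow sites $y_i$ nearest to the $x_i$ are distinct, and $\sum_i|x_i-y_i|^2\le C\sqrt{\varepsilon_{ad}N}$.*

*For fixed $R$ and $\sigma_{ad}$, all but $O(\sqrt N)$ of the $y_i$ have the following property. Within distance $R$ of $y_i$, the occupied sites coincide with $y_i+L$ for a lattice $L$ of the table that attains $S_*$.*

Some restriction on $\varepsilon_{ad}$ is necessary. The triangular lattice is the unique minimizer of the Lennard-Jones energy among Bravais lattices [4], so it beats all four phases when $\varepsilon_{ad}$ is large.

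## 5. The Substrate Potential

For $0<\nu<1$ and $u=2+\zeta+\zeta^{-1}$, Jacobi's triple product can be written
$$\vartheta(u):=\sum_{j\in\mathbb Z}\nu^{j^2}\zeta^j=b_0\prod_{j\ge1}(1+\rho_ju)=\sum_{m\ge0}b_mu^m,\qquad\rho_j=\frac{\nu^{2j-1}}{(1-\nu^{2j-1})^2}.\tag{6}$$
All the $b_m$ are positive. The first two are $b_0=1-2\nu+2\nu^4-\cdots$ and $b_1=\nu-4\nu^4+9\nu^9-\cdots$.

Writing the powers in (3) as integrals of Gaussians and applying Poisson summation gives
$$V_S(r)=\frac{\pi\varepsilon z^2}{30}\int_0^\infty\alpha(\alpha^3-60)e^{-\alpha}\,\vartheta(u_1)\vartheta(u_2)\,d\alpha,\tag{7}$$
with $u_j=4\sin^2\pi r_j$ and $\nu=e^{-\pi^2z^2/\alpha}$. This is equivalent to Steele's expansion [15]. The Fourier coefficients as printed in [1] correspond to an extra factor 4 and to 30 in place of 60. All our arguments hold for that version too.

Define
$$J_p(z)=\int_0^\infty\alpha^p(\alpha^3-60)e^{-\alpha}\,b_0b_1\,d\alpha.$$

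**Lemma 1.** *For $z\ge0.9$ we have*
$$V_S(r)-V_S(0)\ge\kappa\,\varepsilon\,\mathrm{dist}(r,\mathbb Z^2)^2,\tag{8}$$
*with $\kappa>0$ uniform for bounded $z$. Moreover $J_0(z)>0$ for $z^2\ge5/4$.*

*Proof.* Put $s=\alpha/z^2$, so that $\nu=e^{-\pi^2/s}$. We claim that
$$\Lambda:=s\frac{d}{ds}\log(b_0b_1)\ge4-\frac{5s}8.\tag{9}$$
For $s\le4$ we have $\nu<0.085$, and the series for $b_0$ and $b_1$ give
$$\Lambda\ge\frac{\pi^2}s\Big(1-16\nu^3-\frac{2\nu}{1-2\nu}\Big)\ge\frac{7.7}s\ge4-\frac{5s}8.$$
For $s\ge4$, Poisson summation gives $b_0b_1\propto s^2(s-2)e^{-s/2}(1+R_0)(1+R_1)$, where
$$R_0=\sum_{j\ge1}e^{-sj(j+1)},\qquad R_1=\sum_{j\ge1}\Big[(2j+1)^2+\frac{8j(j+1)}{s-2}\Big]e^{-sj(j+1)}.$$
The quantity $s|R_0'|+s|R_1'|$ decreases in $s$ and is below $0.1$ at $s=4$. Hence $\Lambda\ge2.9+2/(s-2)-s/2$. This implies (9), because $2/(s-2)+(s-2)/8\ge1$.

Since $\alpha^3-60$ changes sign once, positive functions $H_1,H_2$ with $H_1/H_2$ nondecreasing satisfy
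$$\int(\alpha^3-60)H_1\,d\alpha\ \ge\ \frac{H_1}{H_2}\big(60^{1/3}\big)\int(\alpha^3-60)H_2\,d\alpha.\tag{10}$$
By (9) we may take $H_1=\alpha^pe^{-\alpha}b_0b_1$ and $H_2=\alpha^{p+4}e^{-\alpha-5\alpha/(8z^2)}$. Thus $J_p>0$ whenever
$$(p+5)(p+6)(p+7)>60\Big(1+\frac5{8z^2}\Big)^3.$$
This holds for $p=1$, $z\ge0.9$, and for $p=0$, $z^2\ge5/4$.

Now expand (7) in powers of $u_1,u_2$. We have $b_m=b_0\mathsf e_m$, where $\mathsf e_m$ is the elementary symmetric function of the $\rho_j$. For $m\ge1$ the ratio $\mathsf e_m/\mathsf e_1$ is nondecreasing in each $\rho_j$. Indeed, its derivative has the sign of $\mathsf e_{m-1}\mathsf e_1-\mathsf e_m\ge0$, evaluated with $\rho_j$ omitted.

Each $\rho_j$ increases with $\alpha$, so $b_mb_l/(b_0b_1)$ is nondecreasing in $\alpha$ for $m\ge1$, $l\ge0$. By (10) and $J_1>0$, every nonconstant coefficient of the expansion is positive. Keeping only the linear terms gives
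$$V_S(r)-V_S(0)\ge\frac{\pi\varepsilon z^2}{30}J_1(z)\,(u_1+u_2),$$
which implies (8). ∎

## 6. Square Layers

We prove Theorem 1.

(a) Summing (2) over a square lattice gives the two terms of (4) that contain $e_0$. For an incommensurate layer, $V_S$ averages to $A_0$.

For a phase of order $n$, the average of $V_S$ is $1/n$ times the potential of a square substrate of spacing $n^{-1/2}$. (The selection of harmonics behind this is that of [2].) The average is therefore given by (7) with $\nu=e^{-\pi^2z^2n/\alpha}$ and the same prefactor. By Lemma 1 its minimum over $\tau$ is at $u_1=u_2=0$, so
$$G(n)=\frac{\pi\varepsilon z^2}{30}\int_0^\infty\alpha(\alpha^3-60)e^{-\alpha}(1-b_0^2)\,d\alpha.\tag{11}$$

Treating $n$ as real and using $\nu\,db_0/d\nu=-2b_1$, we find
$$G'(n)=-\tfrac2{15}\pi^3\varepsilon z^4J_0(z\sqrt n)<0\qquad(n\ge2).$$
Also $G(1)>G(2)$, since a phase of order 2 cannot place all its atoms at hollow sites. Finally, $0\le1-b_0^2\le4\nu$ and $\alpha/2+\pi^2z^2n/\alpha\ge3\sqrt n$. Hence
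$$0<G(n)\le C\varepsilon e^{-3\sqrt n},\tag{12}$$
where positivity follows because $G$ decreases to zero.

(b) A non-reduced phase always loses to the reduced phase with the same $a$. For a reduced phase of order $n$, take $\sigma_{ad}=a$. It then beats all incommensurate layers and all phases of larger order.

A phase of order at most $n$ with $a'\ne a$ has $|a'^2-a^2|\ge n^{-2}$. Its strain energy is therefore at least a fixed multiple of $\varepsilon_{ad}$. For large $\varepsilon_{ad}$ this exceeds $G(1)$, which is proportional to $\sqrt{\varepsilon_{ad}}$.

(c) An incommensurate layer with $a=\sigma_{ad}$ always exists. It fails to be optimal exactly when
$$e_0\big[1-(\sigma_{ad}/a)^6\big]^2<G(n)$$
for some commensurate phase. This condition defines an open set of $\sigma_{ad}$. The set is dense, because it contains every $|w|\in[1,2]$ with $w\in\mathbb Q(i)$.

For large $\varepsilon_{ad}$ the condition forces $a^2<6$, which leaves at most $6n$ values of $a$ of order $n$. By (12), each contributes a length at most $C\varepsilon_{ad}^{-1/4}e^{-3\sqrt n/2}$. Summing gives the upper bound, and the phase $a=\sqrt2$ alone gives the lower bound. ∎

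## 7. Layers in Registry

As a first step toward Theorem 2 we place the atoms on hollow sites. We follow the strategy of writing the excess energy as a sum of nonnegative local terms [9,10]. As in [16], the construction is carried out for Gaussians and then integrated.

A *domino* is a pair of adjacent sites, and a *block* is a $2\times2$ square of sites. Take $\nu=e^{-\alpha}$ in (6). The coefficient of $\zeta^j$ exhibits the Gaussian as a positive mixture of binomial coefficients:
$$g_j:=e^{-\alpha j^2}=\sum_{m\ge0}b_m\binom{2m}{m+j}.$$
For $j\ge1$ define
$$\gamma_j=\sum_{m\ge1}b_m\binom{2m-1}{m+j-1},\qquad\eta_j=\sum_{m\ge1}b_m\binom{2m-2}{m+j-2}.$$
Pascal's rule and termwise comparison give
$$g_0=2\gamma_1+b_0,\qquad g_j=\gamma_j+\gamma_{j+1},\qquad\gamma_j=\eta_j+\eta_{j+1},\tag{13}$$
$$\tfrac12g_j\le\gamma_j\le g_j,\qquad\tfrac12\gamma_j\le\eta_j\le\gamma_j.\tag{14}$$

We have $f(r)=\int e^{-\alpha|r|^2}d\mu$ with $d\mu=(\alpha^2/2-t\alpha^5/120)\,d\alpha$. For $i,j\ge1$ set
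$$c_{ij}=\int\gamma_i\gamma_j\,d\mu,\qquad k_{ij}=\int\eta_i\gamma_j\,d\mu,\qquad\phi_j=\int b_0g_j\,d\mu,\qquad d_j=\int b_0\gamma_j\,d\mu.$$
Then $c_{ij}=k_{ij}+k_{i+1,j}$ and $\phi_j=d_j+d_{j+1}$.

Give a block $B$ the weight $c_B=c_{ij}$ if its corner farthest from the origin is $(\pm i,\pm j)$. Give a domino $D$ lying on a coordinate axis the weight $d_D=d_j$ if its outer end is at distance $j$. Multiplying the expansions (13) for the two coordinates and integrating, we obtain for $r\in\mathbb Z^2\setminus0$
$$f(r)=\sum_{B\ni r}c_B+\sum_{\text{axial }D\ni r}d_D.\tag{15}$$
The last sum equals $\phi_{|r|}$ on the axes and vanishes elsewhere. We also put
$$P=\phi_4+\phi_8+\cdots,\qquad\psi=\phi_2+\phi_6+\phi_{10}+\cdots.$$

**Lemma 2.** *Let $0\le t\le37$.*

*(i) The numbers $c_{ij}$ and $k_{ij}$ are positive for $(i,j)\ne(1,1)$, and $c_{21}>0.003$. If $t\le2$, then also $c_{11}>0$.*

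*(ii) We have $0<\phi_{j+1}<\phi_j/10$ for $j\ge3$. Also $\phi_3<3.2\cdot10^{-5}$ and $\psi>-0.0018$.*

*(iii) If $t\le20$, then $d_j>0$ for all $j\ge2$.*

*Proof.* Write each quantity as $c=c^{(6)}-t\,c^{(12)}$, according to the two terms of $\mu$.

(i) Let $n=i^2+j^2$. By (14),
$$c_{ij}\ge c^{(6)}_{ij}-tn^{-6},\qquad k_{ij}\ge\tfrac12c^{(6)}_{ij}-tn^{-6},\qquad c^{(6)}_{ij}\ge\tfrac14n^{-3}.$$
This settles $n\ge8$, since $37<8^3/8$. For the other cases we use $\gamma_j\ge g_j-g_{j+1}$, which gives
$$c^{(6)}_{21}\ge5^{-3}-8^{-3}-10^{-3}+13^{-3}>0.0055,\qquad c^{(6)}_{11}\ge2^{-3}-2\cdot5^{-3}+8^{-3}>0.11.$$
Together with $37\cdot5^{-6}<0.0024$ and $2\cdot2^{-6}<0.11$, this proves (i).

(ii) The series for $b_0$ shows that $\phi_j=\sum_{x\in\mathbb Z}(-1)^xf(x,j)$. By Poisson summation,
$$\phi_j^{(6)}=\frac\pi4\sum_{m=1,3,5,\dots}e^{-\pi mj}\Big(\frac{\pi^2m^2}{j^3}+\frac{3\pi m}{j^4}+\frac3{j^5}\Big).$$
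Hence $\phi^{(6)}_{j+1}\le e^{-\pi}\phi^{(6)}_j$, $\phi_2^{(6)}>0.00281$, and $3.1\cdot10^{-5}<\phi_3^{(6)}<3.2\cdot10^{-5}$. Truncating the alternating series gives
$$\phi_2^{(12)}<4^{-6}-2\cdot5^{-6}+2\cdot8^{-6}<1.24\cdot10^{-4},$$
$$\phi_3^{(12)}<9^{-6}-2\cdot10^{-6}+2\cdot13^{-6}<3\cdot10^{-7}.$$

The ratio $\phi_j^{(12)}/\phi_j^{(6)}$ is the mean of $\alpha^3/60$ under the weight $\alpha^2b_0e^{-\alpha j^2}$, so it decreases with $j$. Therefore $\frac12\phi_j^{(6)}\le\phi_j\le\phi_j^{(6)}$ for $j\ge3$. As $2e^{-\pi}<1/10$, the first claim follows. Also $\psi\ge\phi_2>0.00281-0.000124\,t>-0.0018$.

(iii) For $j\ge3$, the number $d_j=\phi_j-\phi_{j+1}+\cdots$ lies in $(0,\phi_j)$. Finally $d_2>\phi_2-\phi_3$, which is positive for $t\le20$. ∎

Each block contains exactly one point of $L_3$ and exactly one point of $L_4$. With $C_0=\sum_{B\not\ni0}c_B$, Eq. (15) therefore gives
$$S_3=C_0+4P+4\psi,\qquad S_4=C_0+4P+2\psi.\tag{16}$$
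The series above give $\psi\approx0.0028110-0.00012338\,t$. By scaling, $S_m=Z_6\,8^{1-m}-tZ_{12}\,64^{1-m}$ for $m=1,2,3$.

The differences $S_1-S_2$, $S_2-S_3$ and $S_3-S_4$ are thus decreasing linear functions of $t$. They vanish at
$$t_1=\frac{8Z_6}{9Z_{12}}\approx1.019,\qquad t_2=8t_1,\qquad t_3\approx22.78.$$
This gives the table of Section 4.

For a set $Y\subset\mathbb Z^2$ of $N$ atoms define
$$F(Y)=\sum_{y\in Y}\ \sum_{y'\in Y\setminus y}f(y-y'),\qquad\Delta(Y)=NS_*-F(Y).$$
Call $Y$ *admissible* if it has no pair at distance 1 when $t>2$, and in addition no pair at distance $\sqrt2$ when $t>20$. Call $y\in Y$ *regular* if, within distance 6 of $y$, the set $Y$ coincides with $y+L$ for one of the five lattices of the table (counting both orientations of $L_4$).

**Lemma 3.** *An admissible set has at most $C\Delta(Y)$ irregular atoms. In particular $\Delta(Y)\ge0$.*

*Proof.* In each of three ranges of $t$ we bound $\Delta$ below by a sum of positive *defect terms*. Each term is attached to finitely many sites.

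Let $\Sigma_y=y+\{-8,\dots,7\}^2$. The defect terms whose sites lie in $\Sigma_y$ have weights bounded below uniformly in $t$, and each term lies in boundedly many of the $\Sigma_y$. It therefore suffices to show that $y$ is regular when $\Sigma_y$ contains no defect term.

**Case $t\le2$.** The indicator function of a block is half the sum of those of its four dominoes. So (15) becomes $f(r)=\sum_{D\ni r}w_D$, summed over all dominoes. By Lemma 2, $w_D>0$ whenever $0\notin D$.

Let $K=\frac12\sum_Dw_D$. Counting the atoms in each domino gives $S_2=\sum_{D\not\ni0}w_D$ and $S_1=S_2+2K$. By symmetry, $\sum_{x\in\mathbb Z^2}w_{D-x}=K$ for every $D$.

Call a domino full if it contains two atoms, and let $Q\le2N$ be the number of full dominoes. The number of atoms in $D$ other than $y$ is $1+[D\text{ full}]-[D\text{ empty}]$ if $y\notin D$. It is $[D\text{ full}]$ if $y\in D$. Hence
$$F(Y)=NS_2+QK-\sum_{y\in Y}\sum_{D\text{ empty}}w_{D-y}-\sum_{D\text{ full}}\sum_{x\notin Y}w_{D-x}.\tag{17}$$
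Since $NS_2+QK\le N\max(S_1,S_2)$, the two double sums supply the defect terms.

Suppose $\Sigma_y$ contains none. If it contains a full domino, then it has no vacant site, and we have $L_1$. Otherwise each of its dominoes holds exactly one atom, and we have $L_2$.

**Case $2<t\le20$.** A domino now holds at most one atom, and a block at most two. Call a block full if it holds two. Their number $Q$ is at most $2N$, since each corresponds to a diagonal pair. Counting as before in (15) gives
$$F(Y)=NS_3+\sum_{B\text{ full}}\sum_{y\in Y}c_{B-y}-\sum_{y\in Y}\Big[\sum_{B\text{ empty}}c_{B-y}+\sum_{D\text{ empty}}d_{D-y}\Big],\tag{18}$$
where $D$ runs over the dominoes in the row and column of $y$.

Fix a full block $B$. At offset $(\pm(i-\frac12),\pm(j-\frac12))$ from its center, the function $x\mapsto c_{B-x}$ equals $c_{ij}=k_{ij}+k_{i+1,j}$. This function is therefore a combination of the indicator functions of horizontal dominoes. The weight $k^B_D$ of a domino $D$ is $k_{ij}$, where $(i,j)$ belongs to its outer site.

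These weights sum to $K=\frac12\sum_{B'}c_{B'}$. They are positive, except possibly for the two dominoes inside $B$, and those two are occupied. Thus
$$\sum_{y\in Y}c_{B-y}=K-\sum_{D\text{ horizontal, empty}}k^B_D.\tag{19}$$
Applying (15) to $L_2$ gives $S_2=S_3+2K$, so $NS_3+QK\le N\max(S_2,S_3)$. The subtracted terms in (18) and (19) are the defect terms.

Suppose $\Sigma_y$ contains none. If it contains a full block, then every row alternates between atoms and vacancies. Since no two atoms are adjacent, we have $L_2$. Otherwise every block holds exactly one atom, and the row and column of $y$ alternate. These conditions determine all the other sites, and we have $L_3$.

**Case $20<t\le37$.** Each block now holds at most one atom. We first bound the axial part of (15) on a single row or column, containing $N'$ atoms. Let $p_2$ and $p_3$ count its pairs at distances 2 and 3. Call an atom $x$ *terminal* if $x+4$ is vacant, and let $T'$ count the terminal atoms. We claim that
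$$\sum_{x<x'}\phi_{x'-x}\le N'P+\psi p_2+\phi_3p_3-\tfrac12\phi_4T'.\tag{20}$$

Given $x$, let $x+4r$ be the first terminal atom in the sequence $x,x+4,\dots$. No two atoms are adjacent, so the atoms to the right of $x$ have offsets of three kinds.

- The offsets $4l$ with $1\le l\le r$ contribute at most $P$. They contribute at most $P-\phi_4$ if $x$ is terminal.
- An offset $4l+2$ with $0\le l\le r$ gives a pair $(x+4l,\,x+4l+2)$. Each pair at distance 2 is charged $\phi_2$ exactly once, and each positive term $\phi_6,\phi_{10},\dots$ at most once. The total is at most $\psi p_2$.
- All other offsets equal $4r+3$ or are at least $4r+5$. Offset 3 contributes $\phi_3p_3$ in total. We charge the rest to the terminal atom $x+4r$. Each terminal atom receives at most $\sum_{j\ge5}(j-4)\phi_j<\frac12\phi_4$.

This proves (20).

Let $m(y)$ and $m'(y)$ count the atoms at distances 2 and 3 from $y$. Let $T$ be the sum of $T'$ over all rows and columns. Then
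$$F(Y)\le\sum_{y\in Y}\Big[C_0+4P+\psi m(y)+\phi_3m'(y)-\sum_{B\text{ empty}}c_{B-y}\Big]-\phi_4T.\tag{21}$$

Take $y=0$, and let $h$ count the empty blocks among the eight of weight $c_{21}$. An atom at $(3,0)$ forces the two blocks $\{1,2\}\times\{0,\pm1\}$ to be empty. Hence $h\ge2m'$.

If $(2,0)$ and $(0,2)$ are both vacant, the two blocks of weight $c_{21}$ in the first quadrant can be occupied only at $(2,1)$ and $(1,2)$. These sites exclude each other, so one of the blocks is empty. Applying this in each quadrant gives $h\ge2(2-m)$. By Lemma 2,
$$\psi m+\phi_3m'\le\max(4\psi,2\psi)+\tfrac13c_{21}h.$$
With (16) and (21) we obtain
$$\Delta(Y)\ge\tfrac23\sum_{y\in Y}\sum_{B\text{ empty}}c_{B-y}+\phi_4T.$$

Suppose $\Sigma_y$ contains no defect term. Every block in it then holds one atom, so every $4\times4$ square holds four. Translation by 4 along either axis maps atoms to atoms, so the pattern has period 4 in both directions.

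Since $h=0$, we have $m(y)\ge2$. We may assume that $y=0$ and that $(2,0)$ is occupied. Row 0 is then $2\mathbb Z$, and the odd rows are empty. Row 2 has one atom in each domino, so it is $2\mathbb Z$ or $2\mathbb Z+1$. We have $L_3$ or $L_4$. ∎

## 8. Relaxation

We now prove Theorem 2. Extend $F$ to arbitrary configurations $X$, and let $F_i(X)=\sum_{j\ne i}f(x_i-x_j)$. By (2) and (8),
$$H(X):=\frac{E-NV_S(0)}{2\varepsilon_{ad}\,t}=-F(X)+\sum_iU(x_i),$$
where $U$ vanishes on $\mathbb Z^2$ and $U(x)\ge\lambda\,\mathrm{dist}(x,\mathbb Z^2)^2$, with $\lambda=\kappa/(74\sqrt{\varepsilon_{ad}})$. We choose $\varepsilon_0$ so that $\lambda$ is large.

**Existence.** Assume that minimizers exist for fewer than $N$ atoms. Two such minimizers attract when separated by a large integer vector. The infimum of $H$ for $N$ atoms is therefore strictly below the sum of the infima for any two parts. A minimizing sequence cannot split, and a subsequence converges after integer translations. From now on $X$ is a minimizer.

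**Localization.** Moving atom $i$ to a distant hollow site cannot lower $H$, so
$$0\le U(x_i)\le2F_i(X).\tag{22}$$
We use the standard minimal distance argument (see [12]). Let $\delta$ be the least distance in $X$, attained at atom $i$. Counting atoms in annuli gives $0\le F_i\le C\delta^{-6}-t\delta^{-12}$, so $\delta\ge1/C$. It follows that $F_j\le C$ for every $j$.

Write $x_i=y_i+v_i$, with $y_i$ the nearest hollow site. Then (22) gives $|v_i|\le C\lambda^{-1/2}$. For large $\lambda$ the $y_i$ are distinct, and the set $Y=\{y_i\}$ satisfies
$$F_i(Y)\ge F_i(X)-C\lambda^{-1/2}>-0.02.$$

If $t>2$, an atom with a neighbor at distance 1 would have $F_i(Y)\le1-t+(Z_6-4)<-0.3$. If $t>20$, an atom with a neighbor at distance $\sqrt2$ would have $F_i(Y)\le\frac18-\frac t{64}+(Z_6-4.5)<-0.02$. Hence $Y$ is admissible.

**Forces.** Let $\ell_i$ be the distance from $y_i$ to the nearest irregular atom. Such an atom exists because $Y$ is finite. Suppose $y_i$ is regular, with lattice $L$. We claim that $Y$ coincides with $y_i+L$ within distance $\ell_i-5$.

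The five lattices are distinguished by their vectors of length at most 3. So two regular atoms that differ by a generator have the same lattice. Join $y_i$ to any point within distance $\ell_i-5$ by a segment. The cells of $y_i+L$ that meet the segment have diameter less than 4. Stepping along their edges shows that all their vertices are regular atoms with lattice $L$, which proves the claim.

Let $\Phi_i=\sum_{j\ne i}\nabla f(y_i-y_j)$. This sum vanishes on a complete lattice by inversion symmetry. Estimating the tails gives
$$|\Phi_i|\le C(1+\ell_i)^{-5},\qquad|F_i(Y)-S(L)|\le C(1+\ell_i)^{-4}.\tag{23}$$
The first bound holds for irregular atoms too, since then $\ell_i=0$. The function $(1+|r|)^{-4}$ is summable over $\mathbb Z^2$, so Lemma 3 yields
$$\sum_i(1+\ell_i)^{-4}\le C\Delta(Y),\qquad\sum_i|\Phi_i|^2\le C\Delta(Y).\tag{24}$$

**Energy.** The second derivatives of $f$ are $O(|r|^{-8})$, so Taylor's formula gives
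$$F(X)\le F(Y)+2\sum_iv_i\cdot\Phi_i+C\sum_i|v_i|^2.$$
We use $2v_i\cdot\Phi_i\le\frac\lambda4|v_i|^2+\frac4\lambda|\Phi_i|^2$ together with (24). For large $\lambda$ this gives
$$H(X)+NS_*\ \ge\ \tfrac12\Delta(Y)+\tfrac\lambda2\sum_i|v_i|^2\ \ge\ 0.\tag{25}$$

On the other hand, the $N$ points of an optimal lattice nearest to the origin have $H\le-NS_*+C\sqrt N$. This proves (5). It also gives $\Delta(Y)\le C\sqrt N$ and the stated bound on the displacements.

By Lemma 3, only $O(\sqrt N)$ atoms have $\ell_i\le R+5$. By (23) and (24), the sum of $S_*-S(L)$ over the regular atoms is at most $C\Delta(Y)$. So only $O(\sqrt N)$ regular atoms belong to a lattice that does not attain $S_*$. ∎

## 9. Conclusion

We have solved the square layer model of [1] and found the ground states of the unconstrained layer on a strong substrate. Among square layers, the phases that occur are exactly the reduced ones. These include the Hg and Pb phases, and their energy gains are ranked by the norm of a Gaussian denominator.

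For free atoms there are exactly four phases. The three fully commensurate square phases of [1] are true ground states, but $2\times2$ gives way to $C(4\times2)$ at $\sigma_{ad}\approx1.847$. For $\varepsilon_{ad}\le\varepsilon_0$ the boundaries do not depend on the substrate strength, and no high order, incommensurate or disordered structure has lower energy per atom. The proof uses $V_S$ only through its continuity, its periodicity and (8), so it applies to other square substrates as well.

We have not evaluated $\varepsilon_0$, and the value that the proof would give is very small. The ground state of free atoms on weaker substrates, where the high order phases would have to lie, remains open.
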